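\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{\mathbf{R}Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Db}{\operatorname{D^b}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\stmod}{\operatorname{\underline{mod}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\en}{\mathrm{en}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\dert}{\otimes^{\mathbf{L}}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CZ}{\mathcal{Z}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
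\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{Derived autoequivalences from periodic modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $e$ be an idempotent in a symmetric algebra $A$. Grant showed that bimodule periodicity of $eAe$ gives rise to a derived autoequivalence of $A$. We give a necessary and sufficient condition for an arbitrary standard derived autoequivalence of $eAe$ to lift to one of $A$ which preserves the modules over $A/AeA$. The condition concerns the one-sided module $(1-e)Ae$ and one class in the second Hochschild cohomology of $A/AeA$. In particular, ordinary periodicity of this module already produces an autoequivalence if $A/AeA$ is semisimple or if the ground field is $\overline{\mathbb{F}}_p$. We recover the autoequivalences of Grant and of Dabson, and exhibit others which their constructions cannot produce.

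\emph{Keywords:} symmetric algebra, derived autoequivalence, periodic module, periodic twist, silting reduction, Hochschild cohomology

\emph{2020 Mathematics Subject Classification:} 16E35, 16D50, 16E40, 18G80
\end{abstract}

\tableofcontents

\section{Introduction}

Tilting complexes over a symmetric algebra can always be mutated, so such an algebra has a large supply of derived equivalences. It is much harder to tell when one of them leads back to the algebra we started with. Basic examples where this happens are the twists of Rouquier and Zimmermann \cite{rz}, whose geometric relatives are the spherical twists of Seidel and Thomas \cite{st} and the $\mathbb{P}^n$-twists of Huybrechts and Thomas \cite{ht}.

Grant \cite{g} found a common source for the algebraic versions of these functors. Let $A$ be a basic symmetric algebra over an algebraically closed field $k$, let $e\in A$ be an idempotent, and put
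$$P=eA,\qquad E=eAe,\qquad M=(1-e)Ae,\qquad B=A/AeA.$$
His main theorem says that if $E$ is twisted periodic of period $n$ as a bimodule over itself, then $\Db(A)$ has an autoequivalence which sends $P$ to $P[n]$ and fixes the objects of $P^\perp$. The modules lying in $P^\perp$ are the $B$-modules.

The most general form of this theorem known to us is due to Dabson \cite{d}. He calls $M$ \emph{strongly periodic} if a morphism $E\to E_\sigma[n]$ in the derived category of bimodules induces a stable isomorphism $M\to M_\sigma[n]$, and he constructs an autoequivalence when one such morphism works for both $M$ and its dual. He also gives a converse for equivalences which satisfy an additional restriction condition. In another direction, Skowyrski \cite{sk} has shown that iterated mutation at certain periodic simple modules returns to the original algebra up to socle equivalence.

Grant and Dabson both start from a morphism of bimodules. We will do without one, and we will replace the shift by any standard autoequivalence $G$ of $\Db(E)$. Given an automorphism $\beta$ of $B$, a \emph{lift} of $(G,\beta)$ is an autoequivalence of $\Db(A)$ which acts on $P$ as $G$ acts on $E$ and sends $V_\beta$ to $V$ for all $B$-modules $V$; see Definition \ref{deflift}. If $\beta=\id$ we speak of a lift of $G$. Thus a lift of $[n]$ sends $P$ to $P[n]$ and fixes every module in $P^\perp$.

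Left multiplication gives a homomorphism $\bar\rho:B\to\underline{\End}_E(M)$, whose image we call $\bar B$. The functor $G$ rescales the symmetrising form of $E$ by a central unit $\zeta_G$, which is $(-1)^n$ when $G=[n]$. We can now state the main result.

\begin{thma}
The pair $(G,\beta)$ has a lift if and only if there is an isomorphism $\eta:GM\to M$ in the stable category of $E$ such that
\begin{enumerate}
\item $\eta\circ G(\bar\rho(b))=\bar\rho(\beta(b))\circ\eta$ for all $b\in B$;
\item the stable endomorphism of $M$ given by $\zeta_G$ lies in $\bar B$;
\item the class $o(\eta)\in\HH^2(B,\bar B^*)$, which is defined whenever (1) and (2) hold, vanishes.
\end{enumerate}
\end{thma}

This is Theorem \ref{main}; the class $o(\eta)$ is given by an explicit cocycle in Subsection \ref{obs}. Every autoequivalence which permutes the simple $B$-modules is a lift of some pair (Proposition \ref{all}). So, up to shift, the theorem covers all two-step self-perverse equivalences in the sense of Chuang and Rouquier \cite{cr}, with no restriction condition. In two situations the criterion reduces to periodicity of a module.

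\begin{thmb}\leavevmode
\begin{enumerate}
\item Suppose $B$ is semisimple, and write $1-e$ as a sum of primitive orthogonal idempotents $f_i$. Then $[n]$ has a lift if and only if $\Omega_E^n(f_iAe)\cong f_iAe$ for all $i$.
\item Suppose $k=\overline{\mathbb{F}}_p$, with $B$ arbitrary. Then some positive power of $G$ has a lift if and only if some positive power of $G$ fixes $M$ in the stable category. In particular, $[n]$ has a lift for some $n\geq1$ if and only if $M$ is periodic.
\end{enumerate}
\end{thmb}

See Theorems \ref{ss} and \ref{finite}. The first part sharpens Skowyrski's main theorem from a socle equivalence to an isomorphism (Corollary \ref{skow}). Together with Proposition \ref{realise}, it also shows that every periodic module over every symmetric algebra gives rise to a derived autoequivalence of a larger symmetric algebra.

When $\eta$ does come from bimodules, the three conditions hold automatically and more is true.

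\begin{thmc}
Let $G=-\dert_EU$. Suppose that $U\cong E$ in the stable category of bimodules, or that some morphism $E\to U$ in the derived category of bimodules induces a stable isomorphism $M\to GM$. Then $G$ has a lift whose restriction to $P^\perp$ is isomorphic to the identity functor.
\end{thmc}

This is Theorem \ref{bimod}. For $U=E_\sigma[n]$ it gives Grant's theorem, and also Dabson's without the hypothesis on the dual of $M$.

Theorems A and B go strictly further. We give an algebra of dimension $18$ for which $[1]$ has a lift although $M$ is not strongly periodic for any period and any twist. For this algebra, no autoequivalence sending $P$ to a nonzero shift of itself fixes all the complexes in $P^\perp$, which is why a lift is only asked to fix the modules. Further examples show that no condition in Theorem A can be dropped, and that Theorem B(2) fails over every other algebraically closed field.

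Several of our tools are known. Tilting complexes over $E$ were extended to $A$ by Miyachi \cite{mi} and by Hu and Xi \cite{hx}; we obtain the extension we need from the silting reduction of Iyama and Yang \cite{iy}. The functor from $\per A/\thick P$ to the singularity category of $E$ is studied in \cite{ky,bo}. Our cocycle is modelled on Hochschild's theory of algebra extensions \cite{ho}. The proof of Theorem C uses the cone construction of \cite{g}, and Grant has lifted relations between periodic twists from $E$ to $A$ in \cite{g2}. For algebras which need not be symmetric, autoequivalences fixing $P$ have also been obtained as spherical twists around $A\to B$ or around truncations of the derived quotient, under perfectness hypotheses on these quotients \cite{dw,god,zh}. What we add is a way to decide when the endomorphism algebra of the extended tilting complex is $A$ again.

Section 2 fixes notation and collects the results we quote. In Section 3 we build the tilting complex, define the obstruction and prove Theorem A. Section 4 contains the proofs of Theorems B and C, and Section 5 contains the examples.

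\section{Background}

The field $k$ is algebraically closed, except in one proof in Subsection \ref{fin}. Algebras are finite-dimensional, modules are finitely generated right modules, and equivalences of derived categories are $k$-linear triangle functors. We write $V^*=\Hom_k(V,k)$ and $E^\en=E^{\mathrm{op}}\otimes_kE$. For an automorphism $\sigma$, the twisted module $V_\sigma$ has the action $v\cdot a=v\sigma(a)$.

\subsection{Derived and stable categories}

We write $\per A\subset\Db(A)$ for the perfect complexes. An equivalence is \emph{standard} if it is the derived tensor product with a complex of bimodules, which is then called a two-sided tilting complex. If $T$ is a tilting complex over $A$ and $A'=\End(T)$, then there is a two-sided tilting complex of $A'$-$A$-bimodules which is isomorphic to $T$ in $\Db(A)$ compatibly with the left actions of $A'$ \cite{r2,ke}. Every derived equivalence agrees on objects with a standard one \cite[Corollary 3.5]{r2}. The following is also well known \cite{ke}.

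\begin{lem}\label{toda}
Let $X,X'$ be bounded complexes of $E$-$A$-bimodules with $\Hom_{\Db(A)}(X,X'[i])=0$ for $i<0$. An isomorphism $X\cong X'$ in $\Db(A)$ which commutes with the left actions of $E$ comes from an isomorphism in the derived category of bimodules.
\end{lem}
\begin{proof}
Bimodule morphisms are computed by $H^0\RHom_{E^\en}(E,\RHom_A(X,X'))$. By the vanishing hypothesis this is $\Hom_{E^\en}(E,\Hom_{\Db(A)}(X,X'))$.
\end{proof}

If $E$ is self-injective, we identify the stable category $\stmod E$ with $\Db(E)/\per E$ \cite[Theorem 2.1]{r1}. Autoequivalences of $\Db(E)$ act on it, and $[-1]$ acts as $\Omega$. Between modules without nonzero projective summands, any representative of a stable isomorphism is an isomorphism.

\subsection{Traces}

From now on $A$ is a basic symmetric algebra with a fixed symmetrising form $t:A\to k$. For a projective module $V$ we define a trace on $\End_A(V)=V\otimes_A\Hom_A(V,A)$ by $v\otimes\xi\mapsto t(\xi(v))$. Alternating sums then define $\tr:\End(X)\to k$ for $X\in\per A$. We have $\tr(gh)=\tr(hg)$, and
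\begin{equation}\label{cy}
\Hom(X,Y)\times\Hom(Y,X)\to k,\qquad (g,h)\mapsto\tr(hg)
\end{equation}
is a perfect pairing for $X,Y\in\per A$, because the two Hom complexes are dual term by term; compare \cite[Corollary 3.2]{r3}. In particular $\tr$ is a symmetrising form on $\End(X)$, and silting complexes over $A$ are tilting.

\subsection{Idempotents}\label{idem}

Fix an idempotent $e\neq0,1$. Besides $P,E,M,B$ we use the notation
$$f=1-e,\quad Q=fA,\quad C=fAf,\quad I=fAeAf,\quad R=\End_E(M).$$
Thus $B=C/I$, and $I\subset\rad C$ as $A$ is basic. The form $t$ restricts to symmetrising forms on $E$ and $C$. Let $R^\pr\subset R$ be the ideal of maps factoring through a projective module. Left multiplication $\rho:C\to R$ induces $\bar\rho:B\to R/R^\pr$, with image $\bar B$.

The functor $j=-\dert_EeA$ is a trace-preserving equivalence $\per E\to\thick P$, with inverse $X\mapsto Xe$. The category $P^\perp$ consists of the $V\in\Db(A)$ with $Ve\cong0$.

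\begin{lem}\label{ff}
Let $X,Y\in\Db(A)$. If $X$ or $Y$ lies in $\thick P$, then
$$\Hom_{\Db(A)}(X,Y)\to\Hom_{\Db(E)}(Xe,Ye)$$
is bijective.
\end{lem}
\begin{proof}
We may assume that the object in $\thick P$ is $P$ itself. If $X=P$, both sides are $H^0(Y)e$. If $Y=P$ then, as $P$ and $E$ are injective, it is enough to treat a module $X$. Composition with $t$ identifies both $\Hom_A(X,P)$ and $\Hom_E(Xe,E)$ with $(Xe)^*$, compatibly with restriction.
\end{proof}

In particular we may identify $eAf$ with $M^\vee=\Hom_E(M,E)$. Moreover $M$ has no nonzero projective summand, since by the lemma such a summand would come from a common summand of $P$ and $Q$.

\subsection{Silting reduction}

Let $\CU=\per A/\thick P$, with quotient functor $\pi$. The functor $X\mapsto Xe$ induces a functor $\CU\to\stmod E$, and for $V\in P^\perp$ the functor $\Hom(-,V)$ on $\per A$ factors through $\CU$.

For a tilting object $T_1$ of $\thick P$, put
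$$\CZ(T_1)=\{X\in\per A\mid\Hom(T_1,X[i])=0\text{ for }i\neq0\}.$$
By (\ref{cy}), it is equivalent to ask that $\Hom(T_1,X[i])=0=\Hom(X,T_1[i])$ for $i>0$. The following is therefore a special case of \cite[Theorems 3.1 and 3.7]{iy}.

\begin{thm}[Iyama--Yang]\label{red}
The functor $\pi$ induces an equivalence from the ideal quotient $\CZ(T_1)/[\add T_1]$ to $\CU$. For $X\in\CZ(T_1)$, the complex $T_1\oplus X$ is silting if and only if $\pi X$ is a silting object of $\CU$.
\end{thm}

Taking $T_1=P$, we see that $\pi Q$ is silting and that $\End_\CU(\pi Q)=B$.

\section{Lifting autoequivalences}

Fix a standard autoequivalence $G=-\dert_EU$ of $\Db(E)$ and an automorphism $\beta$ of $B$. We first extend $G$ to an equivalence from the derived category of another algebra $A'$, and then compare $A'$ with $A$.

\subsection{Lifts}

Put $P_G=U\dert_EeA$. It is a tilting object of $\thick P$, and left multiplication identifies $\End(P_G)$ and $\End_{\Db(E)}(U)$ with $E$. The trace is thus a second symmetrising form on $E$, so there is a unique central unit $\zeta_G\in E$ with
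$$\tr(a:U\to U)=t(\zeta_Ga)\qquad\text{for all }a\in E.$$

\begin{defn}\label{deflift}
A \emph{lift} of $(G,\beta)$ is an autoequivalence $\Psi$ of $\Db(A)$ such that
\begin{enumerate}
\item $\Psi(P)\cong P_G$, compatibly with the left actions of $E$;
\item $\Psi(V_\beta)\cong V$, naturally in the $B$-module $V$.
\end{enumerate}
A \emph{lift of $G$} is a lift of $(G,\id)$.
\end{defn}

If $\Psi=-\dert_AX$ is standard, then by Lemma \ref{toda} the first condition says that $eX\cong P_G$ as complexes of bimodules. Hence $\Psi\circ j\cong j\circ G$.

\begin{prop}\label{all}
An autoequivalence $\Psi$ of $\Db(A)$ which permutes the simple $B$-modules is a lift of some pair $(G,\beta)$.
\end{prop}
\begin{proof}
The $B$-modules form the extension closure of the simple $B$-modules in $\Db(A)$. So $\Psi$ restricts to an autoequivalence of $\operatorname{mod}B$, and this is a twist by an automorphism because $B$ is basic. Using minimal complexes, one sees that $\thick P$ consists of the perfect complexes with no nonzero maps to shifts of simple $B$-modules. So $\Psi$ also restricts to an autoequivalence of $\thick P$. Thus $\Psi(P)e$ is a tilting complex over $E$ with endomorphism algebra $E$, and we take $U$ to be the corresponding two-sided tilting complex.
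\end{proof}

\subsection{Construction of the tilting complex}

By Theorem \ref{red} there is an object $Q_G\in\CZ(P_G)$, with no nonzero summand in $\add P_G$, together with an isomorphism $\gamma:\pi Q_G\to\pi Q$. The pair $(Q_G,\gamma)$ is unique up to isomorphism. Put
$$T=P_G\oplus Q_G,\qquad A'=\End(T),\qquad t'=\tr,$$
and let $e'\in A'$ be the projection onto $P_G$. Primes will denote the objects attached to $(A',e')$ as in Subsection \ref{idem}. For example, $M'=\Hom(P_G,Q_G)$.

\begin{prop}\label{constr}\leavevmode
\begin{enumerate}
\item $T$ is a tilting complex and $A'$ is a basic symmetric algebra. We have $E'=E$ and $t'(a)=t(\zeta_Ga)$ for $a\in E$, and $\gamma$ identifies $B'$ with $B$.
\item There is a canonical isomorphism $\kappa:GM'\to M$ in $\stmod E$ which commutes with the actions of $B$.
\item There is a standard equivalence $F:\Db(A')\to\Db(A)$ with $F(Q')\cong Q_G$ and $F\circ j'\cong j\circ G$, such that $H^i(F^{-1}V)\cong H^i(V)$ as $B$-modules, naturally in $V\in P^\perp$. In particular $F(V)\cong V$ naturally in the $B$-module $V$.
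\end{enumerate}
\end{prop}
\begin{proof}
(1) By Theorem \ref{red}, $T$ is silting, hence tilting, and $B'=\End_\CU(\pi Q_G)$, which $\gamma$ identifies with $B$. The complex $T$ is basic because $E$ and $B$ are basic and $Q_G$ has no summand in $\add P_G$. The formula for $t'$ is the definition of $\zeta_G$.

(2) By Lemma \ref{ff},
$$H^i(G^{-1}(Q_Ge))=\Hom(U,Q_Ge[i])=\Hom(P_G,Q_G[i]).$$
This is $M'$ for $i=0$ and vanishes otherwise. So $GM'\cong Q_Ge$ in $\Db(E)$, compatibly with the actions of $\End(Q_G)$. We obtain $\kappa$ by composing with the image of $\gamma$ under $\CU\to\stmod E$.

(3) Let $X$ be a two-sided tilting complex for $T$ and let $F=-\dert_{A'}X$. Lemma \ref{toda} gives $e'X\cong P_G$ as complexes of bimodules, so $F\circ j'\cong j\circ G$. If $V\in P^\perp$ then $\Hom(-,V[i])$ factors through $\CU$, so $\gamma$ induces an isomorphism
$$H^i(F^{-1}V)=\Hom(T,V[i])\cong\Hom(Q,V[i])=H^i(V),$$
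under which $A'$ acts through $B'=B$.
\end{proof}

\begin{prop}\label{iso}
The pair $(G,\beta)$ has a lift if and only if there is an algebra isomorphism $\varphi:A\to A'$ which is the identity on $E$ and induces $\beta$ on $B$. In this case it has a standard lift. Every lift sends $Q$ to $Q_G$, up to isomorphism.
\end{prop}
\begin{proof}
Given $\varphi$, restriction along $\varphi^{-1}$ followed by $F$ is a standard lift, by Proposition \ref{constr}(3).

Conversely, let $\Psi$ be a lift and put $\Theta=F^{-1}\Psi$. Then $\Theta(P)\cong P'$ compatibly with $E$, and $\Theta(V_\beta)\cong V$ naturally in the $B$-module $V$. Let $N$ be a minimal complex of projective $A'$-modules representing $\Theta(A)$. For every simple $B$-module $S$ and $i\neq0$ we have $\Hom(N,S[i])\cong\Hom(A,S_\beta[i])=0$. Hence $N^i\in\add P'$ for $i\neq0$.

Let $N^m$ be the highest nonzero term. The inclusion $N^m[-m]\to N$ is not null-homotopic, by minimality. If $m>0$, this contradicts $\Hom(P',N[m])\cong\Hom(P,A[m])=0$. Dually, projection onto the lowest nonzero term shows that $N^i=0$ for $i<0$. So $N$ is a basic projective generator. It follows that $\Theta(Q)\cong Q'$, that is, $\Psi(Q)\cong Q_G$.

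Extend the given isomorphism $\Theta(P)\cong P'$ to an isomorphism $\Theta(A)\cong A'$. On endomorphism algebras, $\Theta$ then gives an isomorphism $\varphi:A\to A'$ which is the identity on $E$. Let $\beta_1$ be the induced automorphism of $B$. For a $B$-module $V$, the map $\Hom(A,V_\beta)\to\Hom(A',V)$ given by $\Theta$ is a natural isomorphism $V_\beta\cong V_{\beta_1}$. So $\beta$ and $\beta_1$ differ by conjugation by a unit of $B$. As $I'\subset\rad C'$, this unit lifts to a unit $c$ of $C'$, and we correct $\varphi$ by conjugation by $e'+c$.
\end{proof}

\begin{rmk}\label{mutation}
A left mutation \cite{ai} of a tilting complex $P\oplus X$ at $X$ keeps $P$ and replaces $\pi X$ by $\pi X[1]$. So for $G=[-n]$ with $n\geq1$, the complex $T[n]$ is the $n$-fold left mutation of $A$ at $Q$. Similarly $G=[n]$ corresponds to right mutations, which are the combinatorial tilts of \cite[Section 5]{g}.
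\end{rmk}

\subsection{The obstruction class}\label{obs}

The symmetrising form allows us to recover most of the multiplication of $A$ from $M$. Let $\mu:M\otimes_EM^\vee\to C$ be the multiplication map, whose image is $I$, and define
$$\langle r,m\otimes\xi\rangle=t(\xi(rm))\qquad(r\in R,\ m\in M,\ \xi\in M^\vee).$$
This pairing is perfect, since $t$ identifies $M^\vee$ with $M^*$ and $(M\otimes_EM^*)^*=R$.

\begin{lem}\label{struct}\leavevmode
\begin{enumerate}
\item $\rho(I)=R^\pr$, and $\rho(C)$ is the preimage of $\bar B$ in $R$.
\item $\ker\mu=\rho(C)^\perp$. In particular $\dim I=\dim\rho(C)$.
\item The form $t$ identifies $W=I\cap\ker\rho$ with $\bar B^*$ as a $C$-bimodule. In particular $IW=WI=0$.
\end{enumerate}
\end{lem}
\begin{proof}
The endomorphism $\rho\mu(m\otimes\xi)$ is $m'\mapsto m\xi(m')$, and such maps span $R^\pr$. This gives (1). For $c\in C$ we have
$$t(c\,\mu(m\otimes\xi))=t(cm\xi)=t(\xi cm)=\langle\rho(c),m\otimes\xi\rangle.$$
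As $t$ is nondegenerate on $C$, this gives (2). As the pairing is perfect, it also shows that $\ker\rho$ is the orthogonal of $I$ in $C$. Hence $W$ is the orthogonal of $I+\ker\rho$, and $C/(I+\ker\rho)=\bar B$ by (1). This gives (3).
\end{proof}

Let $\eta:GM\to M$ be a stable isomorphism such that
\begin{equation}\label{equiv}
\eta\circ G(\bar\rho(b))=\bar\rho(\beta(b))\circ\eta\qquad\text{for all }b\in B.
\end{equation}
Choose a representative $h:M\to M'$ of the stable isomorphism $G^{-1}(\kappa^{-1}\eta)$. It is an isomorphism of modules, and (\ref{equiv}) says that $h\bar\rho(b)=\bar\rho'(\beta(b))h$ in $\stmod E$.

For the rest of this subsection we identify $M'$ with $M$ using $h$, and $B'$ with $B$ using $\beta$. Then
$$A=E\oplus M\oplus M^\vee\oplus C,\qquad A'=E\oplus M\oplus M^\vee\oplus C',$$
and $\bar\rho'=\bar\rho$. By Lemma \ref{struct}(1), $\rho'(C')=\rho(C)$.

\begin{lem}\label{kernels}
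We have $\ker\mu=\ker\mu'$ if and only if the stable endomorphism of $M$ given by $\zeta_G$ lies in $\bar B$.
\end{lem}
\begin{proof}
Let $\zeta\in R$ be multiplication by $\zeta_G$. The pairing defined by $t'$ is $\langle r,x\rangle'=\langle\zeta r,x\rangle$, so $\ker\mu'=(\zeta\rho(C))^\perp$ by Lemma \ref{struct}(2). The kernels therefore agree exactly when $\zeta\rho(C)=\rho(C)$. Since $\zeta$ is a unit of $R$ and $\rho(C)$ is a unital subalgebra, this means that $\zeta\in\rho(C)$. Now apply Lemma \ref{struct}(1).
\end{proof}

Suppose that the conditions of the lemma hold. Then there is a unique linear bijection $\iota:I\to I'$ with $\iota\mu=\mu'$, and it satisfies $\rho'\iota=\rho$. Call a linear map $\theta:C\to C'$ \emph{admissible} if it extends $\iota$, induces the identity of $B$, and satisfies $\rho'\theta=\rho$. Such a map is bijective.

Admissible maps exist. Indeed, if $c\in C$ and $c'\in C'$ have the same image in $B$, then $\rho(c)-\rho'(c')\in R^\pr=\rho'(I')$, so we can arrange that $\rho'(c')=\rho(c)$ by changing $c'$ by an element of $I'$. We do this for a basis of a complement of $I$ in $C$. All other admissible maps are obtained by adding linear maps $B\to W'$.

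For admissible $\theta$, put
$$\omega_\theta(c,d)=\theta(c)\theta(d)-\theta(cd)\qquad(c,d\in C).$$
This element maps to zero in both $B$ and $R$, so it lies in $W'$. We have
$$\theta(c)\,\mu'(m\otimes\xi)=\mu'(\rho(c)m\otimes\xi)=\iota(c\,\mu(m\otimes\xi)),$$
and similarly on the other side, using $\xi c=\xi\circ\rho(c)$. So $\omega_\theta(c,d)=0$ if $c$ or $d$ lies in $I$, and $\iota$ restricts to an isomorphism of $B$-bimodules $W\to W'$. By Lemma \ref{struct}(3), we may regard $\omega_\theta$ as a bilinear map $B\times B\to\bar B^*$.

Associativity in $C$ and $C'$ gives
$$\theta(c)\omega_\theta(d,d')-\omega_\theta(cd,d')+\omega_\theta(c,dd')-\omega_\theta(c,d)\theta(d')=0,$$
so $\omega_\theta$ is a Hochschild cocycle. Since $W'W'=0$, adding $\lambda:B\to W'$ to $\theta$ changes $\omega_\theta$ by the coboundary of $\lambda$.

\begin{defn}
The \emph{obstruction class} $o(\eta)\in\HH^2(B,\bar B^*)$ is the class of $\omega_\theta$.
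\end{defn}

The class does not depend on $h$. Any other representative has the form $h\circ\rho(f+u)$ with $u\in I$. Conjugation by $1+u$ is an automorphism of $A$ which acts on $M$ as $\rho(f+u)$ and is trivial on $E$, $B$ and $W$. Precomposing $\theta$ with it gives an admissible map for the new representative, with the same cocycle.

\begin{prop}\label{compare}
There is an algebra isomorphism $A\to A'$ which is the identity on $E$, restricts to $h$ on $M$, and induces $\beta$ on $B$ if and only if the conditions of Lemma \ref{kernels} hold and $o(\eta)=0$.
\end{prop}
\begin{proof}
With our identifications, such an isomorphism is the identity on $E$ and $M$. It is then the identity on $M^\vee$, whose elements are determined by their products with $M$. So it has the form $\id\oplus\id\oplus\id\oplus\theta$, where $\theta:C\to C'$ induces the identity of $B$.

A linear map of this form respects the products $M\times M^\vee\to C$ exactly when $\theta\mu=\mu'$. It respects the products $C\times M\to M$ and $M^\vee\times C\to M^\vee$ exactly when $\rho'\theta=\rho$. The only other product which it might fail to respect is that of $C$. So the isomorphism exists if and only if $\ker\mu=\ker\mu'$ and $\omega_\theta=0$ for some admissible $\theta$. As $\theta$ varies, $\omega_\theta$ runs through all the cocycles representing $o(\eta)$.
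\end{proof}

\subsection{Proof of the criterion}

\begin{thm}\label{main}
The pair $(G,\beta)$ has a lift if and only if $\zeta_G$ acts stably on $M$ as an element of $\bar B$ and there is a stable isomorphism $\eta:GM\to M$ which satisfies (\ref{equiv}) and has $o(\eta)=0$. In this case there is a standard lift $\Psi$ with $H^i(\Psi V)_\beta\cong H^i(V)$ for all $V\in P^\perp$ and all $i$.
\end{thm}
\begin{proof}
If the conditions hold, Proposition \ref{compare} gives an isomorphism $\varphi:A\to A'$, and Proposition \ref{iso} turns it into a standard lift. The statement on cohomology follows from Proposition \ref{constr}(3).

Conversely, a lift gives an isomorphism $\varphi$ as in Proposition \ref{iso}. Its restriction $h:M\to M'$ is an isomorphism of $E$-modules with $h\bar\rho(b)=\bar\rho'(\beta(b))h$ in $\stmod E$. So $\eta=\kappa\circ G(h)$ satisfies (\ref{equiv}), and Proposition \ref{compare} gives the other two conditions.
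\end{proof}

\section{Unobstructed cases}

\subsection{Semisimple quotients}

If $B$ is hereditary then $\HH^2(B,-)=0$, and the obstruction disappears. The criterion is simplest when $B$ is semisimple, which means that the quiver of $A$ has no arrows or loops among the vertices outside $e$. Write $f=f_1+\dots+f_r$ as a sum of primitive orthogonal idempotents and put $M_i=f_iAe$.

\begin{thm}\label{ss}
Suppose $B$ is semisimple. Then $G$ has a lift if and only if, for every $i$, we have $GM_i\cong M_i$ in $\stmod E$ and $\zeta_G$ acts stably on $M_i$ as a scalar. In particular, $[n]$ has a lift if and only if $\Omega^nM_i\cong M_i$ for all $i$.
\end{thm}
\begin{proof}
Here $B=k^r$, and $\bar B$ is spanned by the projections onto the $M_i$. For $\beta=\id$, condition (\ref{equiv}) says that $\eta$ is a direct sum of isomorphisms $GM_i\to M_i$. Since $\HH^2(B,\bar B^*)=0$ and $\zeta_{[n]}=(-1)^n$, both statements follow from Theorem \ref{main}.
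\end{proof}

Under the hypothesis of the next result, Skowyrski \cite[Main Theorem]{sk} proved that the two algebras are socle equivalent.

\begin{cor}\label{skow}
Suppose that $Q$ is indecomposable with simple top $S$, and that for some $n\geq1$ there is an exact sequence
$$0\to S\to Q\to P_n\to\dots\to P_1\to Q\to S\to0$$
with all $P_i\in\add P$. Then the algebra obtained from $A$ by $n$ left mutations at $Q$ is isomorphic to $A$.
\end{cor}
\begin{proof}
As $P_1\in\add P$, we have $\operatorname{Ext}^1_A(S,S)=0$, so $B=k$. Multiplying the sequence by $e$ gives $\Omega^nM\cong M$. So $[-n]$ has a lift by Theorem \ref{ss}, and we conclude by Proposition \ref{iso} and Remark \ref{mutation}.
\end{proof}

\subsection{Algebraic closures of finite fields}\label{fin}

We use a counting argument of the kind which Alperin applied to bounded resolutions \cite{al}.

\begin{thm}\label{finite}
Let $k=\overline{\mathbb{F}}_p$. Then $G^m$ has a lift for some $m\geq1$ if and only if $G^\ell M\cong M$ in $\stmod E$ for some $\ell\geq1$.
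\end{thm}
\begin{proof}
Necessity follows from Theorem \ref{main}. For sufficiency, choose a finite subfield $k_0$ over which $A$, $e$, $t$, the two-sided tilting complex $U$, and the isomorphism $G^\ell M\cong M$ are all defined. We work over $k_0$, noting that the proofs of Proposition \ref{constr} and Lemma \ref{struct} are valid over any field.

For $i\geq0$, apply Proposition \ref{constr} to $G^{i\ell}$ to get an algebra $A'_i$ and an equivalence $F_i$. The module $M'_i$ is stably isomorphic to $G^{-i\ell}M$ and has no projective summand, so it is isomorphic to $M$. By Lemma \ref{struct}(2),
$$\dim A'_i\leq\dim E+2\dim M+\dim B+\dim R.$$
Up to isomorphism there are only finitely many $k_0$-algebras $A'$ of bounded dimension equipped with an idempotent $e'$ and isomorphisms $E'\cong E$ and $B'\cong B$. So we may identify $A'_i$ with $A'_{i'}$, together with this extra structure, for some $i<i'$.

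Write $F_{i'}F_i^{-1}=-\dert_AX$ and $m=(i'-i)\ell$. By Proposition \ref{constr}(3), $eX\cong P_{G^m}$ and $B\dert_AX\cong B$ as complexes of bimodules. These isomorphisms survive extension of scalars to $k$, and show that $X$ gives a lift of $G^m$.
\end{proof}

\subsection{Periodicity of bimodules}

\begin{thm}\label{bimod}
Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] there is a morphism $\alpha:E\to U$ in $\Db(E^\en)$ such that $M\dert_E\alpha$ is invertible in $\stmod E$;
\item[(b)] $U\cong E$ in $\stmod E^\en$.
\end{enumerate}
Then $G$ has a standard lift whose restriction to $P^\perp$ is isomorphic to the identity functor.
\end{thm}
\begin{proof}
For $Y\in\Db(E^\en)$ put $\tilde Y=Ae\dert_EY\dert_EeA$. Call $Y$ \emph{small} if $Ae\dert_EY$ is perfect as a complex of right $E$-modules. In that case $\tilde Y$ lies in $\thick P$ as a complex of right $A$-modules. Call $X\in\Db(A^\en)$ \emph{balanced} if the multiplication maps
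$$Ae\dert_EeXe\to Xe\qquad\text{and}\qquad eXe\dert_EeA\to eX$$
are isomorphisms. The balanced complexes form a triangulated subcategory, which contains $A$ and contains $\tilde Y$ for small $Y$.

\emph{Step 1:} We find a balanced complex $X$ with $eXe\cong U$ which is joined to $A$ by a zigzag of morphisms whose cones have the form $\tilde Y$ with $Y$ small.

In case (a), complete $\alpha$ to a triangle $Y\to E\to U\to Y[1]$. As $Ae=E\oplus M$ and $U$ is perfect on the right, $Y$ is small. Let $X$ be the cone of the composite $\tilde Y\to\tilde E\to A$.

In case (b), represent the isomorphism by morphisms $E\to U_1\leftarrow U$ with cones in $\per E^\en$. Objects of $\per E^\en$ are small, so the construction just given turns the first morphism into $A\to X_1$ with $eX_1e\cong U_1$. Complete the second to a triangle $U\to U_1\to Y_1\to U[1]$. Now $\tilde Y_1$ lies in the thick subcategory generated by the projective bimodule $Ae\otimes_keA$. By Lemma \ref{ff}, applied to the symmetric algebra $A^\en$ and the idempotent $e\otimes e$, the map $U_1\to Y_1$ extends to a map $X_1\to\tilde Y_1$. Let $X[1]$ be its cone.

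\emph{Step 2:} We show that $X$ is a two-sided tilting complex. The zigzag shows that $X$ is perfect on the right, and gives an isomorphism $\pi X\cong\pi A$ commuting with the left actions of $A$. Since $X$ is balanced, $eX\cong P_G$ and $fXe\cong GM$. So
$$\Hom(P_G,fX[i])=\Hom(GE,GM[i]),$$
which is $M$ for $i=0$ and zero otherwise. As $M$ has no projective summand, we may take $Q_G=fX$, with $\gamma$ given by the zigzag.

Left multiplication on $X$ is now an algebra homomorphism $\varphi:A\to A'$ which is the identity on $E$ and $B$. It restricts to the isomorphism $M\to M'$ just found, which we use to identify these modules. Then $\varphi$ is the identity on $M^\vee$, and $\rho'\varphi=\rho$. So $\varphi(I)=I'$, the map $\varphi$ is surjective, and $\rho'(C')=\rho(C)$. Lemma \ref{struct}(2) gives $\dim I=\dim I'$, so $\varphi$ is bijective. Hence $-\dert_AX$ is an autoequivalence.

\emph{Step 3:} If $V\in P^\perp$ then $V\dert_A\tilde Y=Ve\dert_EY\dert_EeA=0$. So the zigzag gives a natural isomorphism $V\dert_AX\cong V$. Together with $eX\cong P_G$, this shows that $-\dert_AX$ is a lift of the required kind.
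\end{proof}

If $E$ is twisted periodic of period $n$, then both (a) and (b) hold for $U=E_\sigma[n]$, and the complex $X$ built in case (a) is Grant's. If $M$ is strongly periodic, then (a) holds by definition.

\section{Examples}

\subsection{Algebras with a prescribed module}

We first show that there is no constraint on the pair $(E,M)$.

\begin{prop}\label{realise}
Let $E$ be a basic algebra with a symmetrising form $t$, let $M\neq0$ be an $E$-module without projective summands, and let $B$ be a local unital subalgebra of $R=\End_E(M)$ with $B\cap R^\pr=0$, such as $B=k$. Then there is a basic symmetric algebra $A=A(M,B)$, with a form extending $t$ and an idempotent $e$, such that $eAe=E$, $(1-e)Ae=M$, and $A/AeA=B$ with its given action on $M$.
\end{prop}
\begin{proof}
Let $N=E\oplus M$. The rule $(n\otimes\xi)(n'\otimes\xi')=n\xi(n')\otimes\xi'$ is an associative product on
$$N\otimes_EN^\vee=E\oplus M\oplus M^\vee\oplus(M\otimes_EM^\vee).$$
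Let $B$ act on $N$ through $M$, and by zero on $E$, and form the semidirect product $\hat A=B\ltimes(N\otimes_EN^\vee)$. Its identity is $e+f$, where $e=1_E$ and $f=1_B$. The linear form $\hat t(b+n\otimes\xi)=t(\xi(n))$ vanishes on commutators. So the radical $J$ of the bilinear form $\hat t(aa')$ is an ideal, and $A=\hat A/J$ is symmetric.

The pairings on $E$ and between $M$ and $M^\vee$ are perfect, so $J\subset f\hat Af$. Hence $eAe=E$ and $fAe=M$. The surjection $B\to A/AeA$ is injective because its composite with $\bar\rho$ is. Finally, $\xi(m)\in\rad E$ for all $m\in M$ and $\xi\in M^\vee$, as $M$ has no projective summand. So $I$ is nilpotent and $fAf$ is local. Thus $fA$ is indecomposable and not in $\add eA$, and $A$ is basic.
\end{proof}

By Theorem \ref{ss}, whenever $\Omega^nM\cong M$ the algebra $A(M,k)$ has a derived autoequivalence which sends $P$ to $P[n]$ and fixes the remaining simple module.

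\subsection{A periodic module which is not strongly periodic}

Suppose $k$ is not the algebraic closure of a finite field, and choose $q\in k^\times$ which is not a root of unity. The following algebra is a deformation of one used by Liu and Schulz \cite{ls}.

Let $E_1$ have basis $x,y,z$. Let $w$ be the cyclically invariant trilinear form on $E_1$ with
$$w(x,y,z)=w(y,y,y)=w(z,z,z)=1,\qquad w(y,x,z)=q,$$
which vanishes on all triples of basis vectors other than rotations of these. Define a graded algebra $E=k\oplus E_1\oplus E_1^*\oplus ks$, in degrees $0$ to $3$, by $uv=w(u,v,-)$ and $u\xi=\xi u=\xi(u)s$ for $u,v\in E_1$ and $\xi\in E_1^*$. Cyclic invariance makes $E$ associative, and the coefficient of $s$ is a symmetrising form. In terms of the dual basis,
$$x^2=0,\qquad xy=z^2=z^*,\qquad zx=y^2=y^*,\qquad yz=x^*,$$
$$yx=qxy,\qquad xz=qzx,\qquad zy=qyz.$$

The ideal $xE=Ex$ has basis $x,y^*,z^*,s$ and squares to zero. Put $M=E/xE$. By counting dimensions, left multiplication by $x$ gives an exact sequence
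\begin{equation}\label{period}
0\to M\to E\to M\to0,
\end{equation}
so $\Omega M\cong M$. Every map $M\to E$ has image in $xE$. Hence $R^\pr=0$, and
$$R=E/xE=k\langle y,z\rangle/(y^2,\ z^2,\ zy-qyz).$$

\begin{lem}\label{ab}
Let $G=(-)_\sigma[n]$, where $\sigma$ is any automorphism of $E$ and $n\neq0$, and let $\eta:GM\to M$ be a stable isomorphism. Then the automorphism $\chi(r)=\eta\,G(r)\,\eta^{-1}$ of $R$ acts on $\rad R/\rad^2R$ by $y\mapsto ay$, $z\mapsto bz$, with $a\neq b$.
\end{lem}
\begin{proof}
In $R$ we have $(\lambda y+\lambda'z)^2=\lambda\lambda'(1+q)yz$. So any automorphism of $R$ permutes the lines spanned by $y$ and $z$ in $\rad R/\rad^2R$. It cannot exchange them, as $q^2\neq1$. Thus all automorphisms act diagonally, and inner ones act trivially because $R$ is local.

Define an automorphism $\tau$ of $R$ by $rx=x\tau(r)$, so that $\tau(y)=qy$ and $\tau(z)=q^{-1}z$. The sequence (\ref{period}) gives a stable isomorphism $\delta:M\to M[1]$ with $\tau(r)[1]\circ\delta=\delta\circ r$. Composing $\eta$ with the twist of $\delta^n$ by $\sigma$, we get an isomorphism of modules $h:M_\sigma\to M$ with $\chi(r)h=h\tau^{-n}(r)$. In particular $\sigma$ preserves the annihilator $xE$ of $M$, and induces an automorphism $\bar\sigma$ of $R$. Evaluating at $1$ gives
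$$\chi(r)\,h(1)=h(1)\,\bar\sigma^{-1}\tau^{-n}(r),$$
where $h(1)$ is a unit of $R$. So $\chi$ agrees with $\bar\sigma^{-1}\tau^{-n}$ on $\rad R/\rad^2R$.

Modulo $\rad^2E$ we can write $\sigma(y)=cy+c'x$ and $\sigma(z)=dz+d'x$. From the definition of $w$ we get $\sigma(y)^3=c^3s$ and $\sigma(z)^3=d^3s$. As $y^3=z^3$, it follows that $c^3=d^3$. Since $a=c^{-1}q^{-n}$ and $b=d^{-1}q^n$, we obtain $(b/a)^3=q^{6n}\neq1$.
\end{proof}

\begin{prop}
Let $A=A(M,k)$, a symmetric algebra of dimension $18$.
\begin{enumerate}
\item The shift $[1]$ has a lift to $\Db(A)$.
\item $M$ is not strongly periodic for any $n\geq1$ and any $\sigma$. In particular $E$ is not twisted periodic.
\item No autoequivalence $\Psi$ of $\Db(A)$ with $\Psi(P)\cong P[n]$ and $n\neq0$ fixes every object of $P^\perp$.
\end{enumerate}
\end{prop}
\begin{proof}
Lemma \ref{struct} gives $\dim I=1$, so $\dim A=8+4+4+2$. Statement (1) follows from Theorem \ref{ss}. For (2), a bimodule morphism $E\to E_\sigma[n]$ defines a natural transformation. If its value at $M$ were stably invertible, the inverse $\eta$ would have $\chi=\id$, contrary to Lemma \ref{ab}.

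For (3), suppose $\Psi$ exists. We may assume it is standard. By Proposition \ref{all} it is a lift of some $G=(-)_\sigma[n]$. Taking right adjoints in $\Psi j\cong jG$, on unbounded derived categories, gives a natural isomorphism $(\Psi X)e\cong G(Xe)$. By Proposition \ref{iso} we can choose an isomorphism $\pi\Psi Q\cong\pi Q$, and its image in $\stmod E$ is an isomorphism $\eta:GM\to M$. With these choices, $\Psi$ and $G$ induce compatible linear automorphisms, both written $\psi$, of the source and target of
\begin{equation}\label{L}
L=\Hom_\CU(\pi Q,\pi Q[-1])\to\underline{\Hom}_E(M,M[-1]).
\end{equation}

Let $m\in M=fAe$ be the class of $1$, and let $K$ be the complex $P\to Q$ in degrees $0$ and $1$ with differential $m$. Then $\pi K\cong\pi Q[-1]$ and $Ke\cong xE$, so $K\in\CZ(P)$. By Theorem \ref{red}, $L$ is a quotient of
$$\Hom(Q,K)=\{\xi\in M^\vee\mid m\xi=0\},$$
which has dimension $3$ because $mM^\vee=I$. This space embeds in $\Hom_E(M,xE)=\underline{\Hom}_E(M,M[-1])$. So it equals $L$, and (\ref{L}) is injective.

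Let $H\subset L$ be a hyperplane. Then $xE\oplus H$ is a submodule of $P=E\oplus M^\vee$, because $xM^\vee=0$, $M^\vee M\subset xE$ and $M^\vee I=0$. Let $V_H$ be the quotient complex $P/(xE\oplus H)\to Q$ of $K$. It lies in $P^\perp$, with $H^0(V_H)=L/H$ and $H^1(V_H)=B=k$. An element $\xi\in L$ induces a map $\Hom(K,V_H)\to\Hom(Q,V_H)$ between one-dimensional spaces, which sends the projection $K\to V_H$ to the class of $\xi$ in $L/H$. So $H$ is the set of elements of $L$ which induce zero, and $\Psi V_H\cong V_H$ implies $\psi(H)=H$. As this holds for all $H$, the map $\psi$ is a scalar on $L$.

On the other hand, the target of (\ref{L}) is a free $R$-module of rank one on which $\psi$ is $\chi$-semilinear. Its radical filtration shows that the eigenvalues of $\psi$ are $\lambda,\lambda a,\lambda b,\lambda ab$ for some $\lambda\neq0$. Since $a\neq b$, no three of these coincide, which is a contradiction.
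\end{proof}

The same module shows that condition (\ref{equiv}) is needed. Let $B\subset R$ be the subalgebra generated by $y+z$, and take $A=A(M,B)$. If $((-)_\sigma[n],\beta)$ had a lift with $n\neq0$, then (\ref{equiv}) would give $\chi(B)=B$. So $\chi$ would preserve the line spanned by $y+z$ in $\rad R/\rad^2R$, which Lemma \ref{ab} excludes. Thus $M$ is periodic but no nonzero shift lifts, and the hypothesis on the field in Theorem \ref{finite} cannot be weakened.

\subsection{A nonzero obstruction}

Let $\Lambda$ be the Brauer tree algebra with basis $e,f,a,b,ba,ab$, where $a\in f\Lambda e$, $b\in e\Lambda f$ and $aba=bab=0$. It has a symmetrising form $t_\Lambda$ which is $1$ on $ab$ and $ba$ and vanishes on the other basis elements. The element $ba$ is central. Adjoin a central variable $x$ and put
$$A=\Lambda[x]/(x^2-ba),\qquad t(\lambda_0+\lambda_1x)=t_\Lambda(\lambda_1).$$
Then $A$ is symmetric, and
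$$E=k[x]/(x^4),\qquad M\cong E/(x^2),\qquad B=\bar B=k[x]/(x^2),\qquad C=k[x,u]/(x^2,u^2),$$
where $u=ab$.

Take $G=[1]$ and $\beta=\id$. We have $M[1]\cong M$ in $\stmod E$, and every such isomorphism $\eta$ satisfies (\ref{equiv}), because $B$ acts through central elements of $E$. Also $\zeta_G=-1$. So $o(\eta)$ is defined.

The complex $Q_G$ is $P\to Q$, in degrees $-1$ and $0$, with differential $a$. Multiplication by $x$ is a nilpotent endomorphism of $Q_G$ whose cube has trace $-t(xba)=-1$. Hence $\rad^3C'\neq0$, whereas $\rad^3C=0$. By Proposition \ref{iso} there is no lift, and so $o(\eta)\neq0$ for every $\eta$.

Finally, the condition on $\zeta_G$ is also needed. Keep $E$ and $M$, with $t$ the coefficient of $x^3$, but take $A=A(M,k)$ and suppose $\operatorname{char}k\neq2$. Let $U$ be $E$ with its left action twisted by $x\mapsto x+x^2$. Then $GM\cong M$, condition (\ref{equiv}) is empty, and $\HH^2(B,\bar B^*)=0$. But $\zeta_G=1+2x$ does not act stably on $M$ as a scalar, so $G$ has no lift.

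\end{document}
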